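# Upper limits on TeV WIMP annihilation from prompt cusps and the end of the Fermi-LAT isotropic spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermi-LAT detects no isotropic γ-ray emission between 580 and 820 GeV, where photons from distant sources are absorbed. Photons from dark matter (DM) annihilating in the prompt cusps of the Galactic halo escape this absorption. Using the cusp model of the most recent analyses, and subtracting no unresolved sources, we obtain ⟨σv⟩ < 1.2×10⁻²⁵ cm³/s at 95% C.L. for a 2 TeV WIMP annihilating into τ⁺τ⁻. This is about 3 to 12 times below the five-instrument limit from dwarf galaxies and 26 times below the Planck limit. The bounds apply at relative velocities of 10⁻⁸c or less, so they constrain the saturated Sommerfeld enhancement. For a cross section proportional to 1/v they reach the level of the Planck bound. For a constant cross section, Galactic Centre limits that assume a cuspy halo remain stronger.

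## 1. The isotropic γ-ray background at the highest energies

The isotropic γ-ray background (IGRB) is the emission left once resolved sources and the Galactic foreground are removed. It limits DM annihilation without reference to the poorly known density profile of the inner Galaxy. Donato, Calore and De Romeri [1] used the Fermi-LAT spectrum below 100 GeV for this purpose. They restricted the enhancement over the thermal cross section to about 50 at 1 TeV and 200 at 5 TeV. The spectrum was later extended to 820 GeV [2] and compared with halo and subhalo models [3–5].

The predicted signal has since grown. Each peak of the initial density field that collapses forms a *prompt cusp*, ρ = Ar^(−3/2), and the surviving cusps dominate the annihilation rate outside dense regions [6, 7]. With cusps included, the IGRB excludes thermal annihilation into bb̄ below 120 GeV [8], and the Virgo cluster does so below 200 GeV [9]. These two analyses are the closest to ours, and we adopt their cusp model.

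Neither uses the last band of Ref. [2]. The Virgo analysis stops at 500 GeV. Ref. [8] extracts its own isotropic spectrum, with misidentified cosmic rays as a fitted component, whereas Ref. [2] suppresses them with a dedicated event selection.

The constraining power of that band is known from work on cosmic-ray cascades [10]. It is also known that cusp emission resembles DM decay [6], so lifetime limits such as those of Ref. [11] can be converted into cross sections. Such a conversion inherits a model of the unresolved sources and ignores cusp disruption in the Galaxy. We derive the limit directly.

### 1.1 A ceiling for the last energy band

For its baseline foreground, Ref. [2] gives only an upper limit on the IGRB between 580 and 820 GeV,

$$\Phi_1=2.3\times10^{-12}\ {\rm cm^{-2}\,s^{-1}\,sr^{-1}} .$$

We treat Φ₁ as the upper end of a 1σ likelihood interval with best fit Φ̂ ≥ 0. The counts are few, so we convert it to 95% C.L. without assuming a parabolic log-likelihood.

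The expected counts are linear in the template normalizations. The Poisson statistic q(Φ) = −2Δln L is therefore convex, and it stays convex when the other normalizations are profiled out. From q(Φ̂) = 0 and q(Φ₁) = 1 it follows that, for Φ ≥ Φ₁,

$$q(\Phi)\ \ge\ \frac{\Phi-\hat\Phi}{\Phi_1-\hat\Phi}\ \ge\ \frac{\Phi}{\Phi_1}.$$

The usual one-sided 95% criterion, q = 2.71, is thus met at or below

$$\Phi_{95}=2.71\,\Phi_1=6.2\times10^{-12}\ {\rm cm^{-2}\,s^{-1}\,sr^{-1}} .\tag{1}$$

As a check, the fit to the whole spectrum [2] is

$$0.95\times10^{-7}\,(E/100\ {\rm MeV})^{-2.32}\,e^{-E/E_c}\ \ {\rm MeV^{-1}cm^{-2}s^{-1}sr^{-1}},\qquad E_c=279\pm52\ {\rm GeV}.$$

Its integral over the band is 2.5×10⁻¹² cm⁻² s⁻¹ sr⁻¹. Raising E_c by 2σ about doubles this, which is still below Eq. (1).

In this band the foreground normalizations are fixed to values fitted between 6.4 and 51 GeV [2]. They cannot adjust to absorb a nearly isotropic DM signal. We allow DM to supply all of Φ₉₅.

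## 2. Limits on the annihilation cross section

We consider self-conjugate DM of mass m. Cusps give an annihilation rate per unit DM mass of ⟨σv⟩ρ_eff/2m², where [6]

$$\rho_{\rm eff}=0.08\,f_{\rm surv}\left[\ln\frac{m\,T_{\rm kd}}{\rm GeV^2}+36\right]^5\bar\rho_0 ,\qquad \bar\rho_0=1.257\times10^{-6}\ {\rm GeV\,cm^{-3}} .\tag{2}$$

As in Refs. [8, 9], we take a surviving fraction f_surv = 0.5 and a kinetic decoupling temperature T_kd = 30 MeV.

Let N(z) be the number of photons per annihilation emitted between 580(1+z) and 820(1+z) GeV, and let N = N(0). The intensity in the band is

$$\Phi=\frac{\langle\sigma v\rangle\,\rho_{\rm eff}\,N}{8\pi m^2}\,(\Sigma_G+\Sigma_E),\qquad 
\Sigma_E=\frac{c\bar\rho_0}{H_0}\int dz\,\frac{e^{-\tau}}{(1+z)\,h(z)}\,\frac{N(z)}{N}.\tag{3}$$

Here h = H/H₀, Ω_m = 0.315, cρ̄₀/H₀ = 1.72×10²² GeV cm⁻², and τ is the optical depth. Σ_G is the Galactic DM column, weighted by the fraction of cusp luminosity that survives tides and stellar encounters.

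**Galactic term.** Ref. [8] computes this emission, including disruption, and averages it over |b| > 20° and |l| > 80°. It finds about half the energy flux of the unabsorbed extragalactic cusps. The latter corresponds to the column

$$\frac{c\bar\rho_0}{H_0}\int_0^\infty\frac{dz}{(1+z)^2h(z)}=0.53\,\frac{c\bar\rho_0}{H_0}=9.1\times10^{21}\ {\rm GeV\,cm^{-2}} ,$$

so Σ_G ≃ 4.5×10²¹ GeV cm⁻². This value refers to the faint side of the sky and to m = 100 GeV. Heavier WIMPs form denser cusps, which survive somewhat better [8].

**Extragalactic term.** We keep only z ≤ 0.3. In this range (1+z)h ≤ e^(1.6z), and τ ≲ 12z across the band [12]. For every entry of Table 1, the spectra below satisfy N(z)/N ≥ e^(−2.4z). Hence

$$\Sigma_E\ \gtrsim\ \frac{c\bar\rho_0}{H_0}\,\frac{1-e^{-4.8}}{16}\ >\ 1.0\times10^{21}\ {\rm GeV\,cm^{-2}} .$$

We omit the smooth halos, inverse Compton emission and cascades, all of which add photons. Inserting Σ_G + Σ_E = 5.5×10²¹ GeV cm⁻² in Eq. (3) and requiring Φ < Φ₉₅ gives

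$$\boxed{\ \langle\sigma v\rangle<L(m)=\frac{2.83\times10^{-26}\ {\rm cm^3/s}}{N}\left(\frac{m}{\rm TeV}\right)^2\frac{\rm GeV\,cm^{-3}}{\rho_{\rm eff}}\ }\tag{4}$$

We evaluate this for the three channels of Ref. [1]. With x = E/m and g = x dN/dx, the photon spectra [13–15] are

$$g_{\mu\mu}=\frac{\alpha_{\rm em}}{\pi}\left[1+(1-x)^2\right]\left[\ln\frac{4m^2(1-x)}{m_\mu^2}-1\right],$$

$$g_{\tau\tau}=x^{0.69}\,(6.94-4.93x-0.51x^2)\,e^{-4.53x},\qquad g_{b\bar b}=x^{-1/2}\,e^{-10.7x}.$$

The last two are fits that we use as scaling functions, neglecting electroweak radiation and scaling violations. We obtain N from Simpson's rule in ln x,

$$N=\frac{0.346}{6}\left[g\!\left(\frac{0.58\ {\rm TeV}}{m}\right)+4g\!\left(\frac{0.69\ {\rm TeV}}{m}\right)+g\!\left(\frac{0.82\ {\rm TeV}}{m}\right)\right].$$

For τ⁺τ⁻ at 2 TeV, for example, the three values of g are 0.626, 0.521 and 0.408, so N = 0.180.

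**Table 1.** Upper limits at 95% C.L. The Planck limit is f_eff⟨σv⟩/m < 3.2×10⁻²⁸ cm³ s⁻¹ GeV⁻¹ [16], with a representative f_eff = 0.2 [17]. The last column is Eq. (8), rounded down.

| Channel | m (TeV) | ρ_eff (GeV/cm³) | N | L (10⁻²⁵ cm³/s) | Planck limit / L | Minimum m_φ (GeV) |
|---|---|---|---|---|---|---|
| μ⁺μ⁻ | 1 | 4.78 | 0.0155 | 3.8 | 4.2 | 37 |
| μ⁺μ⁻ | 2 | 5.21 | 0.0226 | 9.6 | 3.3 | 29 |
| τ⁺τ⁻ | 1.5 | 5.03 | 0.116 | 1.1 | 22 | 190 |
| τ⁺τ⁻ | 2 | 5.21 | 0.180 | 1.2 | 26 | 230 |
| τ⁺τ⁻ | 3 | 5.48 | 0.255 | 1.8 | 26 | 230 |
| τ⁺τ⁻ | 5 | 5.83 | 0.294 | 4.1 | 19 | 170 |
| bb̄ | 5 | 5.83 | 0.216 | 5.6 | 14 | 120 |
| bb̄ | 10 | 6.35 | 0.633 | 7.0 | 23 | 200 |
| bb̄ | 20 | 6.89 | 1.29 | 13 | 25 | 220 |
| bb̄ | 50 | 7.67 | 2.55 | 36 | 22 | 190 |

At 5 TeV the allowed enhancement over 3×10⁻²⁶ cm³/s falls from the factor 200 of Ref. [1] to 14 for τ⁺τ⁻ and 19 for bb̄.

The joint dwarf galaxy analysis of Fermi-LAT, HAWC, H.E.S.S., MAGIC and VERITAS [18] quotes its result for τ⁺τ⁻ at 2 TeV. It finds 1.5×10⁻²⁴ or 3.2×10⁻²⁵ cm³/s, depending on the J-factors. Our limit is lower by factors of 12 and 2.6.

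The authors of Ref. [9] report that their Virgo limits are usually stronger than those of Ref. [8], and are competitive with the Fermi-LAT dwarf limits at TeV masses. Our comparison with the two cusp analyses rests on these statements and is not a point-by-point one.

We claim no improvement below 1 TeV, nor over antiproton limits on a constant bb̄ cross section. The H.E.S.S. inner Galaxy survey reaches 1.2×10⁻²⁶ cm³/s for τ⁺τ⁻ at 0.7 TeV [19]. It remains stronger for a constant cross section if the Einasto profile holds in the central few hundred parsecs.

The main uncertainty is the cusp luminosity. Ref. [9] puts it at about a factor of 2, and a merger-tree calculation finds smaller boosts than the universal average used here [20]. Our margin over the stronger of the two dwarf limits is comparable to this uncertainty. The margin over Planck is safer: with no Galactic cusps at all, the τ⁺τ⁻ and bb̄ limits would still be 2.5 to 5 times lower than Planck's.

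The limits scale as Φ₉₅/ρ_eff, so they are easily adapted to another foreground model or decoupling temperature. For T_kd = 1 GeV they strengthen by a factor of about 1.5.

### 2.1 Limits on Sommerfeld-enhanced annihilation

Cold substructure is known to favour Sommerfeld enhancement [21]. To apply Eq. (4) we need the velocities inside a cusp.

The potential of ρ = Ar^(−3/2) is ψ = (16π/3)GAr^(1/2). For particle speed w, the isotropic distribution function is f ∝ (ψ + w²/2)^(−9/2), since its velocity integral is proportional to ψ⁻³ and hence to ρ (see also Ref. [7]). The variable u = w/√(2ψ) then has the same distribution at every radius,

$$dP=\frac{105}{8}\,\frac{u^2\,du}{(1+u^2)^{9/2}} .\tag{5}$$

This gives ⟨u²⟩ = 3/4, so the mean square relative velocity is ⟨v²⟩ = 3ψ.

For m = 100 GeV, the luminosity-weighted average cusp has A = 6×10⁻⁴ M_⊙ pc^(−3/2). It extends from r_core = 1.2×10⁻⁵ pc to r_cusp = 6×10⁻³ pc [6]. Even at its edge ⟨v²⟩^(1/2) is only 1.1×10⁻⁸c, and heavier WIMPs are colder.

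Near a resonance the cross section has the form σv = (σv)_s/(1 + v²/v_s²). This is convex in v², so Jensen's inequality gives

$$\langle\sigma v\rangle\ \ge\ \frac{(\sigma v)_s}{1+\langle v^2\rangle/v_s^2}.\tag{6}$$

For v_s ≥ 10⁻⁷c, Table 1 therefore bounds the saturated value (σv)_s, to within about 1%.

By contrast, a Maxwellian halo with one-dimensional dispersion σ₁ has ⟨σv⟩ ≤ (σv)_s v_s²/(2σ₁²). With σ₁ ≃ 150 km/s, Galactic Centre and antiproton limits weaken by a factor of 50 or more once v_s ≤ 10⁻⁴c. Dwarf limits weaken by orders of magnitude once v_s ≲ 10⁻⁶c. Apart from other cusp searches, the competing probe is then Planck, and Table 1 improves on it by up to a factor of 26.

We can also exclude the regions between the resonances. For a force carrier of mass m_φ and coupling α, the Hulthén approximation [22], also used in Ref. [1], gives

$$S=\frac{\pi\alpha}{\beta}\,\frac{\sinh 2y}{\cosh 2y-\cos\!\big(2\sqrt{6\alpha m/m_\phi-y^2}\big)},\qquad y=\frac{6\beta m}{\pi m_\phi},\qquad \beta=\frac{v}{2c}.$$

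Whether the square root is real or imaginary, the denominator is positive and at most cosh 2y + 1. Therefore

$$S\ \ge\ \frac{\pi\alpha}{\beta}\tanh y\ \ge\ \frac{6\alpha m}{m_\phi}\left(1-\frac{y^2}{3}\right).\tag{7}$$

For m/m_φ ≤ 300, which covers all the boundaries in Table 1, the cusp average of y²/3 is below 10⁻¹¹. The middle expression in Eq. (7) grows as m_φ decreases, so excluding one carrier mass excludes all lighter ones at the same T_kd. Writing ⟨σv⟩ = ⟨S⟩⟨σv⟩₀, we find

$$m_\phi>\frac{6\alpha\,m\,\langle\sigma v\rangle_0}{L(m)} .\tag{8}$$

Table 1 lists this bound for ⟨σv⟩₀ = 3×10⁻²⁶ cm³/s and the coupling α = 1/4π of Ref. [1]. That work required m_φ > 1 GeV, and for m_φ = 90 GeV it excluded only resonant peaks. The Planck limit inserted in Eq. (8) gives 9 GeV. We exclude a 90 GeV carrier both on and off resonance, for τ⁺τ⁻ from 1.5 to 5 TeV and for bb̄ from 5 to 50 TeV.

### 2.2 Limits on a 1/v cross section

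Kamionkowski and Profumo [23] constrained σv = ⟨σv⟩₀ c/v through the burst of annihilation in the first halos, and Ref. [1] updated their bound. Surviving cusps instead radiate for a Hubble time, at a rate that follows from Eq. (5).

The angular average of 1/|**u** − **u**′| is 1/max(u, u′). With s = u/√(1+u²), Eq. (5) becomes dP = (105/8)s²(1−s²)² ds. Hence

$$\kappa\equiv\left\langle\frac1{|{\bf u}-{\bf u}'|}\right\rangle=2\int\frac{P\,dP}{u}
=2\left(\frac{105}{8}\right)^2\int_0^1\left(\frac{s^4}{3}-\frac{2s^6}{5}+\frac{s^8}{7}\right)(1-s^2)^{5/2}\,ds .$$

The integrals of s⁴, s⁶ and s⁸ against (1−s²)^(5/2) are 3π/512, 5π/2048 and 5π/4096. This gives

$$\kappa=\frac{51975\,\pi}{131072}=1.246 .$$

In the power-law region ρ²dV = 4πA² d ln r, while ⟨1/v⟩ = κ/√(2ψ) falls as r^(−1/4). We integrate from r_core to r_cusp = X r_core and drop the emission of the core. Dividing by the full ∫ρ²dV = 4πA²(0.531 + ln X) of Ref. [6] gives

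$$\left\langle\frac cv\right\rangle\simeq\frac{4\kappa\,(1-X^{-1/4})}{0.531+\ln X}\;\frac{c}{\sqrt{2\psi(r_{\rm core})}} .\tag{9}$$

The average cusp of Section 2.1 has X = 500 and √(2ψ(r_core)) = 1.83×10⁻⁹c, so ⟨c/v⟩ ≃ 3.2×10⁸.

For other masses we use the scalings of Ref. [6] at fixed T_kd. Peak sizes vary as m^(−1/2) and collapse densities as ρ_eff, so A ∝ m^(−3/4)ρ_eff^(1/2). The maximum phase-space density is f_max ∝ m^(3/2), and r_core ∝ f_max^(−4/9)A^(−2/9). It follows that ψ(r_core) ∝ m⁻¹ρ_eff^(4/9). Neglecting the slow change of X,

$$\left\langle\frac cv\right\rangle\simeq3.2\times10^8\left(\frac{m}{100\ {\rm GeV}}\right)^{1/2}\left(\frac{3.53\ {\rm GeV\,cm^{-3}}}{\rho_{\rm eff}}\right)^{2/9}.\tag{10}$$

Dividing L by this factor gives:

- ⟨σv⟩₀ ≲ 9×10⁻³⁵ cm³/s for τ⁺τ⁻ at 2 TeV;
- ⟨σv⟩₀ ≲ 2.5×10⁻³⁴ cm³/s for bb̄ at 10 TeV.

These are estimates, because one undisturbed average cusp stands for the whole population. The second lies about 400 times below the 10⁻³¹ cm³/s of Ref. [1].

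The CMB also constrains this case [24]. At z ≃ 600 the DM dispersion is σ₁ = 600 a_kd c√(T_kd/m), where a_kd ≃ 5.5×10⁻¹² is the scale factor at decoupling. With ⟨c/v⟩ = c/(√π σ₁), the Planck limit gives 7×10⁻³⁵ and 1.6×10⁻³⁴ cm³/s at the same two masses. For a pure 1/v law, the γ-ray bound thus comes within a factor of 2 of Planck but does not surpass it.

## 3. Conclusions

The last band of the Fermi-LAT isotropic spectrum is a sensitive probe of TeV WIMPs annihilating in prompt cusps. Within the cusp model of Refs. [6, 8] and the baseline foreground of Ref. [2], Eq. (4) requires neither a model of unresolved sources nor the density profile of the inner Galaxy.

For τ⁺τ⁻ at 2 TeV it gives 1.2×10⁻²⁵ cm³/s, which is 2.6 to 12 times below the combined dwarf galaxy limits. It bounds the saturated Sommerfeld cross section 14 to 26 times more tightly than Planck, for τ⁺τ⁻ from 1.5 to 5 TeV and for bb̄ from 5 to 50 TeV. In the same ranges, the minimum force-carrier mass in the benchmark of Ref. [1] rises from 1 GeV to 120–230 GeV. For σv ∝ 1/v, the estimated γ-ray bound improves by more than two orders of magnitude and reaches the level of the CMB bound.
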